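\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\begin{center} Heights, shortest elements, and semisimple conjugacy classes of finite groups of Lie type \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

AMS Primary Subject Classifications: 20G40, 20F55

\begin{abstract} The torus type of a random semisimple class of a split, simply connected finite group of Lie type is distributed as the conjugacy class of Cellini's affine shuffle. This was conjectured by Fulman and proved by Carter. We sharpen it in two ways. First, each dominant weight defines a height on semisimple classes, and we determine, for every type and every $q$, exactly which of these heights give a graded form of the identity. In type $A$ this leads to the joint generating function of permutations by cyclic descents, major index and cycle structure. Second, we settle Fulman's conjecture that choosing a shortest Weyl group element for each class yields the affine shuffle itself. It fails for $SL(4,3)$, and we list all groups for which it holds. It becomes true in every type when length is replaced by a weighted number of cyclic descents. \end{abstract}

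\section{Introduction}

The riffle shuffles analyzed by Bayer and Diaconis \cite{BD} have an arithmetic counterpart. By a theorem of Diaconis, McGrath and Pitman \cite{DMP}, the cycle lengths of a $q$-shuffle have the same law as the degrees of the irreducible factors of a random monic polynomial over $F_q$.

Fulman \cite{F1} proposed an analog for a split, simply connected finite group of Lie type $G^F$ with Weyl group $W$. A semisimple class $c$ determines a conjugacy class $\Phi(c)$ of $W$, the type of a maximally split torus of its centralizer. Cellini \cite{Ce} had constructed probability measures $x_k$ on $W$. Conjecture 1 of \cite{F1} says that, for uniformly random $c$, the law of $\Phi(c)$ is the one induced by $x_q$. It was proved there for type $C$ in odd characteristic, for $S_3$, and for the identity class in type $A$. The general case is Theorem 1 of \cite{F3}, where the proof is due to Carter and uses the Brauer complex. The present paper finds how far that theorem can be refined in two directions.

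The first refinement is a grading. A semisimple class can be described in many ways by an element of $W$ and a vector $y$ of base $q$ digits. A dominant weight $\lambda$ measures the size of $y$, and the least size which occurs is the height $h_\lambda(c)$. Cellini's measure is defined by counting lattice points, so it is graded by $\lambda$ too. Theorem \ref{graded} in Section \ref{heights} gives a necessary and sufficient condition on $\lambda$ for the two graded counts to agree on every conjugacy class of $W$. The highest root satisfies it in all types and for all $q$. In type $C$ odd characteristic every $\lambda$ does. Forgetting the grading recovers Conjecture 1. The descriptions of a class used here are called presentations in the theory of tame inertial types, where a uniqueness statement for generic presentations in the lowest alcove is known \cite{LLL}. The difficulty here lies with the non-generic ones.

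Section \ref{typeA} evaluates the graded count in type $A$. Theorem \ref{gen} gives the joint generating function of permutations by number of cyclic descents, major index and cycle structure, as asked for in Problem 3 of \cite{F3}. The analog for ordinary descents comes from Gessel and Reutenauer \cite{GR}. Cyclic descents without the major index are treated in \cite{F2}, and Petersen and Zakeri \cite{PZ} relate cyclic descents of a single cycle to periodic orbits on the circle, which are also our tool.

The second refinement attaches to $c$ an element of $W$. Conjecture 2 of \cite{F1} says that in type $A$, the shortest element realizing the Frobenius map has law $x_q$. This was checked there for $S_3$, and a closing problem asks about other types. Theorem \ref{short} in Section \ref{element} answers both questions. The statement holds precisely for $A_1$, $A_2$ and $C_r$ with any $q$, for $A_3$ with $q$ even, for $A_r$ with $q=2$, and for $G_2$ with $q \not\equiv 2$ mod $3$. Theorem \ref{fewest} shows that it holds for all types and all $q$ if one minimizes the circular descent number of Lam and Postnikov \cite{LP} instead.

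All of these results build on the bijection behind Carter's proof, which is recalled in Section \ref{background}.

\section{Background} \label{background}

Throughout, $G$ is simply connected and split over $F_q$, with irreducible root system $\Delta$ of rank $r$. If there is only one root length, all roots are called long. Type $C$ includes $A_1$ and $B_2$. Let $Y$ be the coroot lattice, and regard roots and weights as linear functions on $V=Y \otimes \mathbb{R}$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\theta$ the highest root, $\alpha_0=-\theta$, and $\tilde{\Pi}=\{\alpha_0,\dots,\alpha_r\}$. Write $Cdes(w)$ for the set of roots in $\tilde{\Pi}$ which $w$ makes negative, and $cd(w)$ for its size.

We use some standard facts about the affine Weyl group $W_a=W \ltimes Y$ (Chapter 4 of \cite{H}). The closure of the alcove
\[ A=\{v \in V: \alpha_i(v)>0 \mbox{ for } 1 \leq i \leq r, \ \theta(v)<1\} \]
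meets each $W_a$-orbit exactly once. For $v \in V$ put $\Psi(v)=\{\beta \in \Delta: \beta(v) \in \mathbb{Z}\}$. The Weyl group $W(\Psi(v))$ is the stabilizer of $v+Y$ in $W$. For $v \in \bar{A}$, let $J(v) \subset \tilde{\Pi}$ correspond to the walls of $A$ containing $v$. It is a base of $\Psi(v)$, and we write $\Psi^+(v)$ for its positive system. We also use that two points lie in a common closed chamber of a root system if no root is positive on one and negative on the other.

Fix an integer $k \geq 2$. For $w \in W$ and a coweight $y$, call $(w,y)$ {\it admissible} if
\[ \alpha_i(y) \geq 0 \ \ (1 \leq i \leq r), \qquad \alpha_0(y) \geq -k, \]
with strict inequality for the roots in $Cdes(w)$. On $w^{-1}A$ a root $\beta$ takes values in $(0,1)$ or in $(-1,0)$, according as $w\beta$ is positive or negative. Hence admissibility means that $w^{-1}A+y \subseteq kA$. In the normalization of \cite{F1}, Cellini's measure is
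\[ x_k(w)=\frac{1}{k^r} \, |\{y \in Y: (w,y) \mbox{ is admissible}\}|. \]

Let $Y'$ be a coset of $Y$ in the coweight lattice. Except in Section \ref{typeA} it will be $Y$ itself. Put
\[ R(v)=\{w \in W: kv-w^{-1}v \in Y'\}, \]
and call $v$ {\it stable} if $R(v)$ is not empty. For $Y'=Y$, the next lemma is in substance Carter's argument in \cite{F3}. We include a proof for completeness.

\begin{lemma} \label{carter}
\begin{enumerate}
\item If $v$ is stable, then $R(v)$ is a coset of $W(\Psi(v))$ whose elements preserve $\Psi(v)$. Each positive system of $\Psi(v)$ is preserved by exactly one element of $R(v)$, and the elements so obtained are conjugate.
\item For stable $v \in \bar{A}$, let $w_v \in R(v)$ be the element preserving $\Psi^+(v)$, and let $y_v=kv-w_v^{-1}v$. Then $v \mapsto (w_v,y_v)$ is a bijection from the stable points of $\bar{A}$ to the admissible pairs in $W \times Y'$.
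\end{enumerate}
\end{lemma}

\begin{proof} If $kv=w^{-1}v+y$, then every root $\beta$ satisfies
\begin{equation} \label{basic} \beta(y)=k\beta(v)-(w\beta)(v). \end{equation}
So each $w \in R(v)$ preserves $\Psi(v)$. Another element $w'$ lies in $R(v)$ exactly when $w(w')^{-1}$ fixes $v+Y$. The first part now follows because $W(\Psi(v))$ permutes the positive systems simply transitively.

For the second part, let $K$ be the open chamber of $\Psi^+(v)$. Take $w \in R(v)$ and $y=kv-w^{-1}v$. Near $kv$, the sets $kA$ and $w^{-1}A+y$ coincide with $kv+K$ and $kv+w^{-1}K$. An alcove which meets $kA$ lies inside it. Thus $(w,y)$ is admissible exactly when $w^{-1}K=K$, that is, when $w=w_v$. Finally, for any admissible pair, $\xi \mapsto (w^{-1}\xi+y)/k$ is a contraction of $\bar{A}$ into itself, and so has exactly one fixed point there. \end{proof}

Take $Y'=Y$ and $k=q$, and fix an embedding of $\bar{F}_q^*$ in $\mathbb{Q}/\mathbb{Z}$. The semisimple classes of $G^F$ then correspond to the stable points of $\bar{A}$ (Sections 3.7 and 3.8 of \cite{C}). By Lemma 1 of \cite{F3}, $\Phi(c)$ is the conjugacy class of any element of $R(v)$ preserving a positive system of $\Psi(v)$. So it is the class of $w_v$, and Lemma \ref{carter} gives Conjecture 1.

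Our arguments do not need $k$ to be a prime power. For any $k \geq 2$, a {\it class} $c$ will mean the $W_a$-orbit of a stable point $v \in \bar{A}$, and $\Phi(c)$ will mean the conjugacy class of $w_v$.

\section{Grading by Height} \label{heights}

A pair $(w,y) \in W \times Y$ is a {\it presentation} of $c$ if the solution of $k\xi=w^{-1}\xi+y$ lies in $c$. The solution is $\sum_{j \geq 0} k^{-j-1}w^{-j}y$, which is why we think of $y$ as a vector of digits. For a dominant weight $\lambda$ put
\[ \|\xi\|_\lambda=\max_{g \in W} \lambda(g\xi), \qquad h_\lambda(c)=\min \{ \|y\|_\lambda : (w,y) \mbox{ is a presentation of } c \}. \]
The number $\|\xi\|_\lambda$ is the value of $\lambda$ on the dominant conjugate of $\xi$, so it is additive in $\lambda$. As a function of $\xi$ it is $W$-invariant, convex, positively homogeneous, and additive on each closed chamber. In type $A$ with $\lambda=\omega_1$, it is the largest coordinate of $\xi$.

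Define a set of roots $\Gamma_k$ as follows.
\begin{enumerate}
\item In type $C$ with $k$ odd, $\Gamma_k$ is empty.
\item In the other types, $\Gamma_3$ consists of the long roots orthogonal to $\theta$ and to at least one simple root $\alpha$ with $\alpha(\theta^\vee) \neq 0$.
\item In all remaining cases, $\Gamma_k$ consists of all long roots orthogonal to $\theta$.
\end{enumerate}

\begin{theorem} \label{graded} Let $k \geq 2$ and let $\lambda$ be a dominant weight. The following are equivalent.
\begin{enumerate}
\item For every conjugacy class $C$ of $W$,
\[ \sum_{c: \ \Phi(c)=C} z^{h_\lambda(c)} = \sum_{w \in C} \ \sum_{\substack{y \in Y \\ (w,y) \ \mathrm{admissible}}} z^{\lambda(y)}. \]
\item For every stable $v \in \bar{A}$, its class $c$ has $h_\lambda(c)=\lambda(y_v)$.
\item The weight $\lambda$ is orthogonal to $\Gamma_k$.
\end{enumerate}
\end{theorem}

Four lemmas are needed. The first reduces to presentations of a special form. Its convexity step is a version of Lidskii's inequality.

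\begin{lemma} \label{reduce} Let $(w',y')$ be a presentation of the class of $v \in \bar{A}$. Then there is $t \in Y$ such that $\|y'\|_\lambda \geq \|y_v+kt-w_v^{-1}t\|_\lambda$ for all dominant $\lambda$. If $\|y'\|_\theta<k$, one may take $t=0$. \end{lemma}

\begin{proof} Let $kv'=(w')^{-1}v'+y'$. After conjugating by $W$, assume that $v'$ is dominant. Fix $p \in A$, and let $A'$ be the alcove containing $v'+\varepsilon(p-v')$ for small $\varepsilon>0$. The set $P=\{\beta \in \Psi(v'): \beta(p-v')>0\}$ is a positive system of $\Psi(v')$. For $\beta \in P$ the integer $\beta(v')$ is less than $\beta(p)<1$, so $\beta(v') \leq 0$. Let $w'' \in R(v')$ preserve $P$, and put $y''=kv'-(w'')^{-1}v'$.

Suppose that $b \in V$ and $\beta(b)>0$ for some $\beta \in P$. With $a=kv'-b$ one has
\[ kv'-s_\beta b=a+\beta(b)\beta^\vee, \qquad s_\beta a=a+(\beta(b)-k\beta(v'))\beta^\vee. \]
The first point lies on the segment from $a$ to the second, so $\|kv'-s_\beta b\|_\lambda \leq \|kv'-b\|_\lambda$. Start from $b=(w')^{-1}v'$ and repeat this step. One reaches the unique point of the $W(\Psi(v'))$-orbit of $b$ on which $P$ is non-positive, and that point is $(w'')^{-1}v'$. Hence $\|y'\|_\lambda \geq \|y''\|_\lambda$.

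Let $\xi \mapsto g\xi-t$ be the element of $W_a$ taking $A'$ to $A$. Then $gv'=v+t$ and $gP=\Psi^+(v)$, so $gw''g^{-1}=w_v$. It follows that $gy''=y_v+kt-w_v^{-1}t$.

For the last assertion, note that $k\|v'\|_\theta \leq \|v'\|_\theta+\|y'\|_\theta$. If $\|y'\|_\theta \leq k-1$, this gives $v' \in \bar{A}$, so $A'=A$ and $t=0$. \end{proof}

\begin{lemma} \label{inside} Let $c$ be the class of $v \in \bar{A}$. If $\theta(y_v)<k$, then $h_\lambda(c)=\lambda(y_v)$ for every dominant $\lambda$. If $\theta(y_v)=k$, then every presentation $(w',y')$ of $c$ has $\|y'\|_\theta \geq k$. \end{lemma}

\begin{proof} The second assertion is immediate from the last part of Lemma \ref{reduce}. For the first, put $u=y_v/(k-1) \in \bar{A}$ and let $t \in Y$.

One passes from $u+t$ to $u$ by repeatedly reflecting in a wall of $A$ which separates the current point from $A$. The linear reflections preserve $\|\cdot\|_\lambda$. The affine one sends a point $\xi$ with $\theta(\xi)>1$ into the segment from $\xi$ to $s_\theta\xi$. Thus $\|u+t\|_\lambda \geq \|u\|_\lambda$.

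If a root has $\beta(t)>0$, then $\beta(u+t) \geq 0$. So $t$ and $u+t$ lie in a common closed chamber, and
\[ \|y_v+kt\|_\lambda=(k-1)\|u+t\|_\lambda+\|t\|_\lambda \geq \lambda(y_v)+\|t\|_\lambda. \]
By subadditivity, $\|y_v+kt-w_v^{-1}t\|_\lambda \geq \lambda(y_v)$. Now apply Lemma \ref{reduce}. \end{proof}

The next lemma will be used when the long roots form a system of type $A$.

\begin{lemma} \label{coord} Let $p,p' \in \mathbb{R}^n$ satisfy $p_1>\dots>p_n>p_1-1$ and $p'_1>\dots>p'_n>p'_1-1$. Let $\sigma \in S_n$ and $\epsilon=\pm 1$, and suppose that the numbers $y_i=kp'_i-\epsilon p_{\sigma(i)}$ are integers. Then for every $t \in \mathbb{Z}^n$ with sum zero,
\[ \max_i \, (y_i+kt_i-\epsilon t_{\sigma(i)}) \geq y_1. \] \end{lemma}

\begin{proof} Integrality gives $0 \leq y_i-y_j \leq k$ for $i<j$. Moreover,
\begin{equation} \label{gap} y_1-y_i=k \quad \mbox{implies} \quad \epsilon p_{\sigma(i)}>\epsilon p_{\sigma(1)}. \end{equation}
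Suppose that $y_i+kt_i-\epsilon t_{\sigma(i)} \leq y_1-1$ for all $i$. Then $t \neq 0$, so $X=\{i:t_i>0\}$ is not empty. For $i \in X$,
\[ \epsilon t_{\sigma(i)} \geq kt_i+1-(y_1-y_i) \geq kt_i+1-k \geq t_i. \]
The positive entries of $\epsilon t$ have the same sum as those of $t$, so these are all equalities. Thus $y_1-y_i=k$ for $i \in X$, and $\sigma(X)=\{j:\epsilon t_j>0\}$.

Let $\epsilon=-1$. Since $1 \notin X$, we have $t_{\sigma(1)} \geq 0$. The supposed inequality at $i=1$ then forces $t_1<0$, so $1=\sigma(i)$ for some $i \in X$. By (\ref{gap}), $p_1<p_{\sigma(1)}$, which is false.

Let $\epsilon=1$, and let $i$ be the least element of $X=\sigma(X)$, so that $\sigma(i) \geq i$. We have $y_i=\dots=y_n=y_1-k$. Hence $p_{\sigma(j)}=kp'_j-y_i$ is decreasing for $j \geq i$, which means $\sigma(i)<\dots<\sigma(n)$. This forces $\sigma(n)=n$. By (\ref{gap}), $p_n>p_{\sigma(1)}$, which is false. \end{proof}

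The last lemma supplies the obstruction.

\begin{lemma} \label{obstruct} Let $\gamma$ be a long root orthogonal to $\theta$. Suppose that $\nu \in Y$ and $y=\nu+\gamma^\vee$ are dominant, and that $\theta(\nu)=k$. Then there is a stable $v \in \bar{A}$ with $y_v=y$ whose class satisfies $h_\lambda(c) \leq \lambda(\nu)$ for all dominant $\lambda$. \end{lemma}

\begin{proof} Let $I$ consist of $\alpha_0$ and the simple roots vanishing on $y$. It is a proper subset of $\tilde{\Pi}$, hence linearly independent, so some regular $\xi \in V$ is positive on $I$. Each $\beta \in I$ has $\beta(\gamma^\vee) \leq 0$, because $\nu$ is dominant and $\gamma$ is orthogonal to $\theta$. For small $\varepsilon>0$, the points $-\gamma^\vee+\varepsilon\xi$ therefore lie in a single chamber on which $I$ is positive.

Let $w$ carry this chamber to the dominant one. Then $wI$ consists of positive roots, so $(w,y)$ is admissible and equals $(w_v,y_v)$ for some $v$. Also $-w\gamma$ is a dominant long root, so it is $\theta$. The point $v-\theta^\vee$ gives a presentation with vector
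\[ y-k\theta^\vee+w^{-1}\theta^\vee=\nu-k\theta^\vee=s_\theta\nu. \]
Since $\|s_\theta\nu\|_\lambda=\lambda(\nu)$, the lemma follows. \end{proof}

We can now prove Theorem \ref{graded}.

\vspace{2ex}
\begin{proof} By Lemma \ref{carter}, condition 2 implies condition 1. One always has $h_\lambda(c) \leq \lambda(y_v)$. So the converse follows on summing over $C$ and differentiating at $z=1$.

{\it Condition 2 implies condition 3.} We may exclude type $C$ with $k$ odd. For even $k$ put $\nu=\frac{k}{2}\theta^\vee$. For odd $k$, take any simple root $\alpha$ with $\alpha(\theta^\vee) \neq 0$. It is long, with $\alpha(\theta^\vee)=\theta(\alpha^\vee)=1$, and we put $\nu=\frac{k+1}{2}\theta^\vee-\alpha^\vee$. In both cases $\nu$ is dominant and $\theta(\nu)=k$.

Let $\Delta'$ consist of the roots vanishing on $\theta^\vee$ if $k \neq 3$, and of those vanishing on both $\theta^\vee$ and $\nu$ if $k=3$. This is a standard parabolic subsystem. The set $\Gamma_k$ consists of the long roots in $\Delta'$, for the various choices of $\alpha$. A simple root vanishing on $\nu$ lies in $\Delta'$, except for $\alpha$ itself when $k=3$, and in that case $\alpha$ is orthogonal to $\Delta'$.

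Let $\gamma$ be the highest root of a component of $\Delta'$ containing a long root. Then every simple root $\delta$ has $\delta(\gamma^\vee) \geq -1$, and $\delta(\gamma^\vee) \geq 0$ if $\delta(\nu)=0$. So $\nu+\gamma^\vee$ is dominant. Lemma \ref{obstruct} and condition 2 give $\lambda(\gamma^\vee) \leq 0$. Since $\lambda$ is dominant, it is orthogonal to the whole component.

{\it Condition 3 implies condition 2.} Condition 2 says that $\|y'\|_\lambda \geq \lambda(y_v)$ for all presentations. The weights satisfying it are therefore closed under non-negative linear combinations. A dominant weight is orthogonal to a root only if each fundamental weight occurring in it is. So it suffices to treat fundamental weights. By Lemma \ref{inside} we may assume $\theta(y_v)=k$, and multiples of $\theta$ satisfy condition 2. In type $C$ the root $\theta$ is even on $Y$, so nothing remains for odd $k$.

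Suppose first that $\lambda$ is orthogonal to every long root orthogonal to $\theta$. Outside type $A$, the roots orthogonal to $\theta$ form a system of rank $r-1$. Each of its components contains a long root, except in types $B_3$ and $G_2$. Apart from multiples of $\theta$, this leaves $\omega_1$ and $\omega_r$ in type $A_r$, the spin weight of $B_3$, and the highest short root of $G_2$. The two weights in type $A_r$ are exchanged by the diagram automorphism, so we consider only $\omega_1$.

In each of these cases the long roots form a system $A_{n-1}$, with $n=r+1$, $4$, $3$ respectively. One can choose coordinates so that $Y$ is the lattice of integer vectors with sum zero, the positive long roots are $e_i-e_j$ for $i<j$, and $\lambda$ is the first coordinate. The group $W$ is $S_n$ or $S_n \times \{\pm 1\}$. For $p \in A$, admissibility gives $y_v=kp'-w_v^{-1}p$ with $p' \in A$. Lemmas \ref{coord} and \ref{reduce} now yield condition 2.

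The only weights not yet covered occur for $k=3$, outside type $C$. By Lemma \ref{inside}, it is enough to show that $\lambda(y') \geq \lambda(y)$ whenever $y,y' \in Y$ are dominant, $\theta(y)=3$ and $\theta(y') \geq 3$. In type $A_r$ with $r \neq 3$, the set $\Gamma_3$ has the same span as $\Gamma_2$, so there are no new weights. In type $A_3$ the new weight is $\omega_2$. Here $y$ is $(2,0,-1,-1)$ or $(1,1,0,-2)$, so $\omega_2(y)=2$, while $\omega_2(y')$ is an integer which is at least $\theta(y')/2$.

In the remaining types there is just one choice of $\alpha$, and it has coefficient $2$ in $\theta$. Put $\nu=2\theta^\vee-\alpha^\vee$. If $\theta(y') \geq 4$, averaging $y'$ over the stabilizer of $\theta$ gives
\[ \lambda(y') \geq \tfrac{1}{2}\theta(y')\lambda(\theta^\vee) \geq 2\lambda(\theta^\vee) \geq \lambda(\nu). \]
So it remains to show that $\lambda(y)=\lambda(\nu)$ for every dominant $y \in Y$ with $\theta(y)=3$.

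In types $B_r$ and $D_r$, the lattice $Y$ consists of the integer vectors with even sum, and $\nu=(2,1,1,0,\dots,0)$. Necessarily $y=(2,1,1,y_4,\dots,y_r)$, where an even number of $y_4,\dots,y_r$ are $\pm 1$ and the rest are $0$. Thus $y-\nu$ is a sum of coroots of roots in $\Gamma_3$.

In type $E_r$ we have $\alpha(y) \leq 1$. Equality would make $y-\theta^\vee$ a non-zero point of $\bar{A} \cap Y$, which is impossible. So $\theta$ and $\alpha$ vanish on $y-\nu$. Their common kernel is spanned by coroots of roots in $\Gamma_3$, since $\alpha$ is an end node of the Dynkin diagram and $\Gamma_3$ therefore contains $r-2$ simple roots.

In types $F_4$ and $G_2$ the coefficients of $\theta$ are $2,3,4,2$ and $2,3$, so $y=\nu$. \end{proof}

{\bf Remarks:}
\begin{enumerate}
\item Condition 2 concerns individual classes, so the theorem holds jointly for all weights orthogonal to $\Gamma_k$. For $Sp(2n,q)$ with $q$ odd, each class thus has a least dominant digit vector $y$. The classes with a given $y$ have the same multiset of torus types as the elements $w$ with $(w,y)$ admissible.
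\item The obstruction is visible in $SL(4,2)$. The class of $v=\frac13(1,1,-1,-1)$ has $y_v=(1,1,-1,-1)$. The point $\frac13(-2,1,-1,2)$ presents the same class with $y'=(-1,0,0,1)$, which is smaller for $\omega_2$.
\end{enumerate}

\section{Generating Functions in Type $A$} \label{typeA}

Let $n \geq 2$. For $w \in S_n$, let $maj(w)$ be the sum of the $i<n$ with $w(i)>w(i+1)$, and let $n_i(w)$ be the number of $i$-cycles. Using Gaussian binomial coefficients in the variable $z$, put
\[ P_{n,k}=\sum_{w \in S_n} z^{maj(w)} \qb{n+k-cd(w)-1}{n-1} \prod_i a_i^{n_i(w)}. \]
As in the proof of Theorem 1 of \cite{F1}, this counts admissible pairs $(w,y) \in S_n \times \mathbb{Z}^n$ with $y_n=0$, by the cycle type of $w$ and the sum of $y$. Indeed, subtracting from $y_i$ the number of descents in positions $i,\dots,n-1$ lowers the sum by $maj(w)$. What remains is an arbitrary partition with at most $n-1$ parts, each at most $k-cd(w)$.

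Translating $y \in Y$ to make its last coordinate zero gives it sum $n\omega_{n-1}(y)$. So by Theorem \ref{graded}, the coefficient of $z^{nh}$ in $P_{n,q}$ enumerates by torus type the semisimple classes of $SL(n,q)$ with $h_{\omega_{n-1}}(c)=h$.

Let $M_k(i,m)$ be the number of primitive necklaces of length $i$ on $\{0,\dots,k-1\}$ with entry sum $m$. M\"obius inversion gives
\[ \sum_m M_k(i,m)z^m=\frac1i \sum_{d|i} \mu(d) \left( \frac{1-z^{kd}}{1-z^d} \right)^{i/d}. \]
Define $Q_{n,k}$ by
\[ \sum_{n \geq 0} Q_{n,k}u^n=(1-z^{k-1}a_1u) \prod_{i \geq 1} \prod_{m \geq 0} (1-z^ma_iu^i)^{-M_k(i,m)}. \]

\begin{theorem} \label{gen} For $n,k \geq 2$,
\[ \frac{P_{n,k}}{1-z^n}=\frac{Q_{n,k}}{1-z^{k-1}}. \]
Consequently, with $(j,n)$ denoting the greatest common divisor,
\[ \frac{\sum_{w \in S_n} t^{cd(w)}z^{maj(w)} \prod_i a_i^{n_i(w)}}{(1-t)(1-tz) \cdots (1-tz^{n-1})} = t\sum_{j=0}^{n-1} z^j a_{n/(j,n)}^{(j,n)} + \sum_{k \geq 2} t^k \frac{1-z^n}{1-z^{k-1}} Q_{n,k}. \]
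\end{theorem}

\begin{proof} The series $P_{n,k}/(1-z^n)$ counts the admissible pairs with $y_n \geq 0$. Projection along $(1,\dots,1)$ identifies the integer vectors of sum $m$ with a coset $Y'$, and the real vectors of sum $m/(k-1)$ with $V$. Apply Lemma \ref{carter} for each $m$. The equations $kv_i=v_{w(i)}+y_i$ then match all admissible pairs with the vectors $v \in \mathbb{R}^n$ such that
\[ v_1 \geq \dots \geq v_n \geq v_1-1 \]
and the multiset $S=\{v_i \bmod 1\}$ satisfies $kS=S$. Such an $S$ is a multiset of periodic orbits of multiplication by $k$.

Draw the root $e_i-e_j$ as an arrow $i \to j$, so that $\tilde{\Pi}$ is a directed $n$-cycle. The arrows of $J(v)$ divide $\{1,\dots,n\}$ into directed paths, one for each distinct point of $S$. Since $w$ permutes $J(v)$, it maps the path of $s \in S$ onto the path of $ks$, preserving order. In particular, a power of $w$ which returns a path to itself fixes it pointwise. Hence $n_i(w)$ is the number of orbits of length $i$ in $S$, counted with multiplicity.

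It also follows that $v_{w(n)} \neq v_n+1$, for otherwise $w(n)$ would be a different point on the path of $n$. Therefore
\[ y_n=(k-1)v_n-(v_{w(n)}-v_n)=\lfloor (k-1)v_n \rfloor, \]
and $y_n \geq 0$ exactly when $v_n \geq 0$.

Now fix $S$, and list its non-negative lifts to $\mathbb{R}$ with multiplicity as $b_1 \leq b_2 \leq \cdots$. Then $b_{j+n}=b_j+1$. The vectors $v$ over $S$ with $v_n \geq 0$ are precisely $(b_{j+n},\dots,b_{j+1})$ for $j \geq 0$. For the $j$th of these,
\[ \sum_i y_i=(k-1)\sum_i v_i=(k-1)j+(k-1)\sum_{i=1}^n b_i=(k-1)j+\sum_{i=1}^n \lfloor kb_i \rfloor, \]
where the last step uses $kS=S$. Base $k$ expansion identifies periodic orbits with primitive necklaces other than the one-letter necklace $k-1$. The last sum is then the total entry sum of the necklaces of $S$. Summing over $j$ and $S$ proves the first formula.

By the $q$-binomial theorem, the left side of the second formula is $\sum_{k \geq 1} t^kP_{n,k}$. The permutations with $cd(w)=1$ are the rotations $i \mapsto i-j$ mod $n$, for $0 \leq j<n$. These have major index $j$ and $(j,n)$ cycles of equal length, which gives the term $k=1$. \end{proof}

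Compare the coefficients of $z^N$ in the first formula, for $N$ a large multiple of $n(k-1)$. This gives the identity in Theorem 3 of \cite{F1}, and explains why that identity has a congruence mod $n$ on one side and mod $k-1$ on the other. Problem 3 of \cite{F3} also asks whether the generating function yields Statement 1 of \cite{F2}. It does, although that statement can also be deduced from the behavior of the circular major index under rotations \cite{LP}.

\begin{cor} Let $m$ divide $n$ and be prime to $d-1$. On the permutations in a given conjugacy class with $d$ cyclic descents, the major index is equidistributed mod $m$. \end{cor}

\begin{proof} Let $z$ be a root of unity of order $e>1$ dividing $m$. By Theorem \ref{gen}, $P_{n,k}$ vanishes unless $k \equiv 1$ mod $e$. The denominator in the second formula becomes $(1-t^e)^{n/e}$. So the numerator involves only exponents of $t$ which are $1$ mod $e$, and its coefficient of $t^d$ is zero. \end{proof}

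\section{Choosing an Element of the Weyl Group} \label{element}

Conjecture 2 of \cite{F1} selects the shortest element of $R(v)$. We read the action of a permutation there as $v \mapsto (v_{w(1)},\dots,v_{w(n)})$, which is the convention matching the definition of $x_k$. Our counterexamples are detected by length, so they apply to the inverse convention as well.

Call a stable point $v \in \bar{A}$ {\it exceptional} if $\alpha_0 \in J(v)$ and $w_v\alpha_0 \neq \alpha_0$. The uniqueness in the next lemma is a standard property of reflection subgroups.

\begin{lemma} \label{crit} For each stable $v \in \bar{A}$, the set $R(v)$ has a unique shortest element. It is conjugate to $w_v$, and differs from $w_v$ exactly when $v$ is exceptional. For uniformly random $v$, it has law $x_k$ if and only if there are no exceptional points. \end{lemma}

\begin{proof} If $w \in R(v)$ makes a positive root $\beta \in \Psi(v)$ negative, then $ws_\beta$ is a shorter element of $R(v)$. So a shortest element preserves the positive system $\Psi(v) \cap \Delta^+$. Lemma \ref{carter} gives uniqueness and conjugacy.

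If $v$ is exceptional, then $w_v\alpha_0$ is a simple root. So $w_v\theta$ is negative and $w_v$ is not shortest. If $v$ is not exceptional, then
\begin{equation} \label{same} (w_v\beta)(v)=\beta(v) \end{equation}
for $\beta \in J(v)$, and hence for all $\beta \in \Psi(v)$. A root $\beta \in \Psi(v)$ lies in $\Delta^+$ exactly when $\beta(v)=1$, or $\beta(v)=0$ and $\beta \in \Psi^+(v)$. Thus $w_v$ preserves $\Psi(v) \cap \Delta^+$ and is shortest.

Finally, $w_v$ has law $x_k$. If there is an exceptional point, the shortest element has strictly smaller expected length than $w_v$. \end{proof}

Normalize the invariant inner product on $V$ by $|\theta^\vee|^2=2$. Then every root has norm at most $\sqrt2$ as a linear function. The following tests allow examples to be built inside small subsystems.

\begin{lemma} \label{test}
\begin{enumerate}
\item If $|v|^2 \leq 2/3$ and $\beta(v)=1$ for some long root $\beta$, then $v \in W\bar{A}$.
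\item Suppose that $v \in W\bar{A}$, $v^* \in Wv$, $kv-v^* \in Y$ and $|v-v^*|^2<2$. If some root $\beta$ has $\beta(v)=1$ and $\beta(v^*)=0$, then the conjugate of $v$ in $\bar{A}$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof} The set $W\bar{A}$ is the convex region where all long roots are at most $1$. If a long root $\gamma$ had $\gamma(v)>1$, then $(\beta+\gamma)(v)>2$. As $\gamma \neq \beta$, we have $|\beta+\gamma|^2 \leq 6$, so this contradicts the Cauchy-Schwarz inequality.

For the second part, conjugate so that $v \in \bar{A}$. The roots of $\Psi(v)$ take integer values on $v$ and $v^*$, and these values differ by less than $2$. So $v$ and $v^*$ lie in a common closed chamber of $\Psi(v)$. By Lemma \ref{carter}, $v^*=gw_v^{-1}v$ for some $g \in W(\Psi(v))$. If $v$ were not exceptional, (\ref{same}) would show that every root of $\Psi(v)$ has the same value on $v^*$ as on $gv$. Then $gv$ and $v$ would share a closed chamber of $\Psi(v)$, so $gv=v$. This contradicts $\beta(v^*) \neq \beta(v)$. \end{proof}

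\begin{theorem} \label{short} Let $v$ be a uniformly random stable point of $\bar{A}$. The shortest element of $R(v)$ has law $x_k$ if and only if one of the following holds:
\begin{enumerate}
\item the type is $A_1$, $A_2$ or $C_r$;
\item the type is $A_3$ and $k$ is even;
\item the type is $A_r$ and $k=2$;
\item the type is $G_2$ and $k \not\equiv 2$ mod $3$.
\end{enumerate}
\end{theorem}

\begin{proof} By Lemma \ref{crit}, we must decide when exceptional points exist.

If $v$ is exceptional, then $\beta=w_v^{-1}\alpha_0$ is a long simple root in $J(v)$, and (\ref{basic}) gives $\beta(y_v)=1$. In type $C$ the long roots are even on $Y$, so this cannot happen.

In type $A_{n-1}$, use the paths from the proof of Theorem \ref{gen}. At an exceptional point, $w_v$ moves the path containing the arrow $n \to 1$ to a different path. This requires $n \geq 4$. If $n=4$, then $w_v$ exchanges $\alpha_0$ and $\alpha_2$, and (\ref{basic}) gives $(\alpha_0+\alpha_2)(y_v)=1-k$. Since $\alpha_0+\alpha_2$ is even on $Y$, $k$ must be odd.

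Next let $k=2$ in type $A$. The multiset $S$ does not contain $1/2$, which is not periodic. The lift of $s \in S$ to $(-\frac12,\frac12)$ is $\{2s\}-\{s\}$, where braces denote fractional parts. These lifts sum to zero because $2S=S$. In decreasing order they therefore form a point of $\bar{A}$ in the orbit of $v$, which must be $v$. So $\theta(v)<1$ and $v$ is not exceptional.

In type $G_2$, the set $J(v)$ at an exceptional point must contain both long roots of $\tilde{\Pi}$. In the coordinates of Section \ref{heights}, this means $v=\frac13(2,-1,-1)$. If $3$ divides $k$, this point is not stable. If $k \equiv 1$ mod $3$, then $w_v=1$. If $k \equiv 2$ mod $3$, then $-1 \in R(v)$. In that case $w_v$ is minus the longest element of $W(\Psi(v))=S_3$, and it exchanges the two roots of $J(v)$.

In all remaining cases we apply Lemma \ref{test}, using standard coordinates on the span of a subsystem.

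{\it Case 1: $k$ is odd.} Each of $A_r$ and $B_r$ $(r \geq 3)$, $D_r$ $(r \geq 4)$, $E_r$ and $F_4$ contains a subsystem $A_3$ of long roots. With $a=\frac{1}{2(k+1)}$, take
\[ v=(a+\tfrac12,-a,-a,a-\tfrac12), \qquad v^*=(-a,a-\tfrac12,a+\tfrac12,-a) \]
and $\beta=e_1-e_4$. Then $kv-v^*=(\frac{k+1}{2},0,-1,\frac{1-k}{2}) \in Y$. Also $|v|^2=\frac12+4a^2<\frac23$ and $|v-v^*|^2=1+16a^2<2$.

{\it Case 2: $k \geq 4$ is even and the type is $A_r$ with $r \geq 4$.} In a subsystem $A_4$, with $a=\frac{1}{2(k^2-1)}$, take
\[ v=(a+\tfrac12,ka,ka,\tfrac{-1}{k-1},a-\tfrac12), \qquad v^*=(ka,a+\tfrac12,a-\tfrac12,\tfrac{-1}{k-1},ka) \]
and $\beta=e_1-e_5$. Then $kv-v^*=(\frac k2,0,1,-1,-\frac k2) \in Y$ and $|v-v^*|^2=1+(k+1)^{-2}<2$. Also
\[ |v|^2=\frac12+\frac{k^2+1}{2(k^2-1)^2}+\frac{1}{(k-1)^2} \leq \frac{146}{225}<\frac23. \]

{\it Case 3: $k$ is even and the type is $B_r$ $(r \geq 3)$, $D_r$ $(r \geq 4)$, $E_r$ or $F_4$.} There is a parabolic subsystem $D_4$ or $B_3$; in the latter, omit the last coordinate below. With $a=\frac{1}{k+1}$, take
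\[ v=(1-a,a,a,0), \qquad v^*=(a,1-a,-a,0) \]
and $\beta=e_1+e_3$. Then $kv-v^*=(k-1,0,1,0) \in Y$ and $|v-v^*|^2=2-8a+12a^2<2$. The point $v$ lies on the segment from $(\frac23,\frac13,\frac13,0)$ to $(1,0,0,0)$. The first endpoint is in $W\bar{A}$ by Lemma \ref{test}. So is the second, since every root takes on it a value in $\frac12\mathbb{Z}$ which is at most $\sqrt2$. Hence $v \in W\bar{A}$. \end{proof}

For example, $SL(4,3)$ has two exceptional classes, with characteristic polynomials $(z^2 \pm z-1)^2$. Both have $w_v=3412$ and shortest element $2143$. The measure $x_3$ gives these permutations masses $3/27$ and $1/27$, whereas the shortest element rule gives them $1/27$ and $3/27$.

The conjecture can be repaired by changing the quantity to be minimized. Write $\sum_{i=0}^r m_i\alpha_i=0$ with $m_0=1$. The circular descent number of \cite{LP} is
\[ cdes(w)=\sum_{\alpha_i \in Cdes(w)} m_i. \]
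In type $A$ it equals $cd(w)$.

\begin{theorem} \label{fewest} In any type and for any $k \geq 2$, assign to each stable $v \in \bar{A}$ the element of $R(v)$ with least $cdes$, breaking ties by length. This element is well defined and lies in $\Phi(c)$, and for uniformly random $v$ its law is $x_k$. Ties can occur only for central classes, that is, when $\Psi(v)=\Delta$. \end{theorem}

\begin{proof} By Lemma \ref{carter}, it suffices to show that the rule selects $w_v$. If $\Psi(v)=\Delta$, then $R(v)=W$ and $w_v$ is the identity. It has the least possible value $cdes=1$ and the least length.

Suppose that $\Psi(v) \neq \Delta$. The numbers $1+\alpha_0(v),\alpha_1(v),\dots,\alpha_r(v)$ are non-negative, and their sum with weights $m_i$ is $1$. None of them equals $1$, since the others would then vanish and all roots would be integral on $v$. Hence $\Psi(v) \cap \tilde{\Pi}=J(v)$.

For a root $\beta$, let $\chi(\beta)$ be $1$ if $\beta$ is negative and $0$ otherwise. The function $\beta+\chi(\beta)$ takes values in $(0,1)$ on $A$. So its value at $v$ is $1$ if $\beta \in -\Psi^+(v)$, and is the fractional part $\{\beta(v)\}$ otherwise. Let $w \in R(v)$. Take $\beta=w\alpha_i$, multiply by $m_i$, and sum over $i$. Using $\sum m_iw\alpha_i=0$ and (\ref{basic}), one obtains
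\[ cdes(w)=\sum_{i=0}^r m_i\{k\alpha_i(v)\} \ + \sum_{\substack{\alpha_i \in J(v) \\ w\alpha_i \in -\Psi^+(v)}} m_i. \]
The first sum does not depend on $w$. The second is non-negative, and vanishes exactly when $w$ preserves $\Psi^+(v)$, that is, when $w=w_v$. \end{proof}

Theorem \ref{gen} records only the number of cyclic descents and the major index. Theorem \ref{graded} shows that heights do not in general capture the whole cyclic descent set, and we leave the following open.

{\bf Problem:} Count the elements of a given conjugacy class of $W$ with a given cyclic descent set.

\end{document}
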